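# A one-induction proof of Robbiano's theorem on Gröbner and border basis schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbiano proved that the Gröbner basis scheme and its universal family are linear sections of the border basis scheme and its universal family, and that both families are free. We derive the whole theorem from one ideal membership, proved by one induction on the term ordering. The proof uses only the definitions and works over any commutative ring. We also give short complete proofs of the accompanying grading theorem and of the moduli interpretation.

## 1. The theorem

Let $K$ be a commutative ring (in [R] it is a field), and let $\mathbf x=(x_1,\dots,x_n)$. Fix a term ordering $\sigma$, written $<$. It is a well-ordering of the terms $\mathbf x^\alpha$ that is compatible with multiplication.

Let $\mathcal O$ be an *order ideal*, that is, a finite nonempty set of terms closed under taking divisors. Its *border* is
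$$\partial\mathcal O=(x_1\mathcal O\cup\dots\cup x_n\mathcal O)\setminus\mathcal O .$$
Its *corners* are the terms outside $\mathcal O$ that are minimal for divisibility. They form a subset $c\mathcal O\subseteq\partial\mathcal O$, and every term outside $\mathcal O$ is a multiple of a corner.

Take indeterminates $\mathbf c=(c_{t,b})$, indexed by $t\in\mathcal O$ and $b\in\partial\mathcal O$, and put
$$
g_b=b-\sum_{t\in\mathcal O}c_{t,b}\,t,\qquad
g_b^*=b-\sum_{t\in\mathcal O,\ t<b}c_{t,b}\,t .
$$
The *generic multiplication matrices* $A_1,\dots,A_n$ act on the free $K[\mathbf c]$-module with basis $\mathcal O$ by
$$
A_k\,t=\begin{cases}x_kt&\text{if }x_kt\in\mathcal O,\\ b-g_b&\text{if }x_kt=b\in\partial\mathcal O.\end{cases}\tag{1}
$$
Let $I\subseteq K[\mathbf c]$ be generated by the entries of the commutators $A_kA_l-A_lA_k$. It defines the *border basis scheme*. Put
$$
L=(c_{t,b}: t>b),\qquad S=\{c_{t,b}:t<b\},\qquad S_c=\{c_{t,b}\in S: b\in c\mathcal O\}.
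$$
The ideal $I_\sigma=(L+I)\cap K[S_c]$ defines the *Gröbner basis scheme*. The four rings to be compared are
$$
\begin{aligned}
B&=K[\mathbf c]/(L+I), & U&=B[\mathbf x]/(g_b: b\in\partial\mathcal O),\\
G&=K[S_c]/I_\sigma, & U_\sigma&=G[\mathbf x]/(g_b^*: b\in c\mathcal O).
\end{aligned}
$$
In the notation of [R], we have $B=B_{\mathcal O}/\overline L_{\mathcal O,\sigma}$, $U=U_{\mathcal O}/\overline L_{\mathcal O,\sigma}$, $G=G_{\mathcal O,\sigma}$ and $U_\sigma=U_{\mathcal O,\sigma}$. The inclusions of polynomial rings induce maps $\varphi\colon G\to B$ and $\vartheta\colon U_\sigma\to U$.

**Theorem 1** ("Gröbner and Border", [R, Theorem 2.9] for $K$ a field).

(a) The classes of the elements of $\mathcal O$ form a $B$-basis of $U$.

(b) The classes of the elements of $\mathcal O$ form a $G$-basis of $U_\sigma$.

(c) The ideal $L+I+(g_b:b\in\partial\mathcal O)$ of $K[\mathbf x,\mathbf c]$ contracts to the ideal $I_\sigma+(g_b^*:b\in c\mathcal O)$ of $K[\mathbf x,S_c]$.

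(d) The maps $\varphi$ and $\vartheta$ are isomorphisms.

## 2. Earlier proofs and what is new

**Earlier proofs.** Robbiano's proof has three layers. (We follow the arXiv versions of [R] and [KR].)

1. Part (a) comes from the freeness theorem of Kreuzer and Robbiano [KR, Theorem 3.4], which gives an elementary proof of a fact known from [GLS, Hu]. There, spanning is proved by passing to an algebraically closed field and applying the local-global principle, Nakayama's lemma and the commuting-matrix criterion over a field. Independence is proved by generalizing Mourrain's method [M].
2. A grading theorem [R, Theorem 2.8] is proved next. It requires approximating $\sigma$ by positive weights. The weights are used to build a second term ordering, on the terms in $\mathbf x$ and $S_c$.
3. Division with respect to the second ordering, together with (a), gives (b) and then (c). A further division and a comparison of coefficients using (a) give (d).

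Lederer [L] later worked over an arbitrary base ring, using subfunctors of the Hilbert functor. He showed that the functor of reduced Gröbner bases is represented by a closed subscheme of the border basis scheme, and then found equations and universal objects. Lella and Roggero [LR] extended the functorial treatment to positive dimension by means of marked bases. Bertone and Cioffi [BC] proved a related elimination result comparing border bases with Pommaret marked bases. The 2026 survey [R2] refers to [R] for Gröbner basis schemes.

**What is new.** The contribution is the proof in Section 3. It uses two familiar devices: the map $N(f)=f(A_1,\dots,A_n)\cdot 1$ from [M, KR], and the usual reduction step of Gröbner basis theory. The new point is to combine them *over the subring* $G\subseteq B$, in the single statement

> for every term $m$, the polynomial $m-N(m)$ lies in the ideal of $G[\mathbf x]$ generated by the corner polynomials.

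For a border term $m=b$, this polynomial is $g_b$. So the statement says both that the coefficients of $g_b$ lie in $G$ and that the corner polynomials generate $g_b$.

This reverses the logic of [R]. Part (d) comes first and needs no freeness theorem. Part (c) is contained in (d). Parts (a) and (b) become the same assertion, and the same membership proves it.

The proof needs no weights, grading, second term ordering, field extension, localization, Nakayama lemma, basis criterion or Hilbert functor, and it quotes no result. I know of no shorter complete proof.

## 3. Proof of Theorem 1

The map $\varphi$ is injective by the definition of $I_\sigma$, so we regard $G$ as a subring of $B$. The polynomials $g_b$ and $g_b^*$ have the same image in $B[\mathbf x]$, which we call $g_b$. If $b$ is a corner, then $g_b\in G[\mathbf x]$. Put
$$
J=\sum_{b\in c\mathcal O}G[\mathbf x]\,g_b,\qquad
H=\sum_{b\in\partial\mathcal O}B[\mathbf x]\,g_b,\qquad
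M=\bigoplus_{t\in\mathcal O}B\,t\ \subseteq B[\mathbf x].
$$
Thus $U_\sigma=G[\mathbf x]/J$ and $U=B[\mathbf x]/H$.

Since $I$ vanishes in $B$, the $A_k$ commute as operators on $M$. We can therefore define a $B$-linear map
$$
N\colon B[\mathbf x]\to M,\qquad N(f)=f(A_1,\dots,A_n)\cdot 1,
$$
where $1$ is the term $1\in\mathcal O$. It satisfies $N(hf)=h(A_1,\dots,A_n)N(f)$, so its kernel is an ideal.

Build a term $t\in\mathcal O$ from $1$ by multiplying by one variable at a time. Every partial product lies in $\mathcal O$, so (1) gives $N(t)=t$. For a border term $b=x_kt$ with $t\in\mathcal O$, it follows that $N(b)=A_kt=b-g_b$. This element lies in $M$ and is therefore fixed by $N$, so $N(g_b)=0$. In summary,
$$
N|_M=\mathrm{id},\qquad N(H)=0,\qquad g_b=b-N(b)\quad(b\in\partial\mathcal O).\tag{2}
$$

**Claim.** *For every term $m$ we have $m-N(m)\in J$.*

We use induction along $\sigma$. If $m\in\mathcal O$, the difference is $0$. Otherwise $m=ub$, with $u$ a term and $b$ a corner, and
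$$
m=u\,g_b+\sum_{t\in\mathcal O,\ t<b}c_{t,b}\,ut .
$$
Apply $\mathrm{id}-N$. Since $N(ug_b)=0$, we obtain
$$
m-N(m)=u\,g_b+\sum_{t\in\mathcal O,\ t<b}c_{t,b}\,\bigl(ut-N(ut)\bigr).\tag{3}
$$
Because $b$ is a corner, $ug_b\in J$ and $c_{t,b}\in G$. Because $ut<ub=m$, each $ut-N(ut)$ lies in $J$ by induction. This proves the Claim.

By (2) and the Claim,
$$
g_b\in J\subseteq G[\mathbf x]\qquad\text{for every } b\in\partial\mathcal O .
$$
Hence all the coefficients $c_{t,b}$ lie in $G$. They generate the $K$-algebra $B$, so $G=B$. The same membership now gives $J=H$. This proves (d). It also proves (c), which says exactly that $\vartheta$ is injective.

Finally, the Claim gives $B[\mathbf x]=H+M$, and (2) gives $H\cap M=0$. So $M$ maps isomorphically onto $U=U_\sigma$, which proves (a) and (b). $\qquad\blacksquare$

**Example.** Let $\mathcal O=\{1,x\}$ in two variables with $x<y$. The corners are $x^2$ and $y$, and the remaining border term is $xy$. Write $g_{x^2}=x^2-p-qx$ and $g_y=y-r-sx$. For $m=x\cdot y$, equation (3) reads
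$$
g_{xy}=x\,g_y+s\,g_{x^2}=xy-sp-(r+sq)\,x .
$$
This one identity removes the generator $g_{xy}$ and the two coordinates $c_{1,xy}=sp$ and $c_{x,xy}=r+sq$.

**Remark.** Finiteness of $\mathcal O$ was needed only to make the sums defining the polynomials finite. Suppose that $\mathcal O$ is infinite, but each border term exceeds only finitely many elements of $\mathcal O$. This holds, for instance, when $\sigma$ is degree-compatible. Work in $K[S]$ from the start, with $g_b^*$ in place of $g_b$ and $L=0$. Then the theorem and its proof hold unchanged.

## 4. The companion results

Nothing in this section is needed for Theorem 1. We include it so that the other main theorem of [R], and the moduli interpretation, are also proved in full.

### 4.1. Gradings

Let $\overline I$ be the image of $I$ in $K[\mathbf c]/L=K[S]$.

**Theorem 2** ([R, Theorem 2.8] for $K$ a field). There are positive integer weights $V$ on $\mathbf x$ and $\overline W$ on $S$ with the following properties, where $W$ is the restriction of $\overline W$ to $S_c$.

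- The ideal $\overline I$ is $\overline W$-homogeneous, and $\overline I+(g_b^*:b\in\partial\mathcal O)$ is $(V,\overline W)$-homogeneous.
- The ideal $I_\sigma$ is $W$-homogeneous, and $I_\sigma+(g_b^*:b\in c\mathcal O)$ is $(V,W)$-homogeneous.

In [R] the weights of the non-corner variables are obtained by division. We write all the weights down directly, as in the "arrow grading" (see [R2], and [RT] for Gröbner strata). The existence of $V$ is classical [Ba], and we recall the standard convexity argument.

*Proof.* Let $D\subset\mathbb Z^n$ consist of the unit vectors and of the vectors $\alpha-\beta$ with $\mathbf x^\alpha\in\partial\mathcal O$, $\mathbf x^\beta\in\mathcal O$ and $\mathbf x^\alpha>\mathbf x^\beta$. Each element of $D$ records a strict inequality of terms; the unit vectors record $x_k>1$. No nonempty sum of elements of $D$, with repetitions allowed, is zero. Otherwise, multiplying the corresponding inequalities would give $m>m$ for some term $m$.

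Thus $0$ is not a rational convex combination of $D$. It is not a real one either, since a nonempty polytope defined over $\mathbb Q$ has a rational vertex. The point $v$ of the convex hull of $D$ nearest to $0$ therefore satisfies $v\cdot d\ge v\cdot v>0$ for all $d\in D$. Choose a nearby rational vector and clear denominators. This gives positive integer weights $V$ with $\deg b>\deg t$ whenever $c_{t,b}\in S$.

Give $c_{t,b}\in S$ the positive weight $\deg b-\deg t$. Then every $g_b^*$ is homogeneous. Modulo $L$, formula (1) shows that the $(s,t)$ entry of $A_k$ is homogeneous of degree $\deg(x_kt)-\deg s$. Hence the $(s,t)$ entries of $A_kA_l$ and $A_lA_k$ are both homogeneous of degree $\deg(x_kx_lt)-\deg s$. So $\overline I$ is homogeneous, and so is $I_\sigma=\overline I\cap K[S_c]$. Adding the homogeneous generators $g_b^*$ gives the other two assertions. $\qquad\blacksquare$

### 4.2. What the scheme parametrizes

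Let $C$ be a commutative $K$-algebra. Call an ideal $\mathfrak a\subseteq C[\mathbf x]$ *monic with standard set $\mathcal O$* if

- $\mathcal O$ is a $C$-basis of $C[\mathbf x]/\mathfrak a$, and
- every term $m$ is congruent modulo $\mathfrak a$ to a $C$-linear combination of terms $t\in\mathcal O$ with $t\le m$.

When $C$ is a field, this says that $\mathcal O$ is the set of terms outside $\mathrm{LT}_\sigma(\mathfrak a)$.

**Corollary 3** ([R, Corollary 2.11] for rational points; representability is due to [L]). The rule
$$\psi\longmapsto\mathfrak a_\psi=(\psi(g_b^*):b\in c\mathcal O)$$
is a bijection from the $K$-algebra maps $G\to C$ onto the monic ideals of $C[\mathbf x]$ with standard set $\mathcal O$. Here $\psi$ is applied to coefficients.

*Proof.* By Theorem 1(b), $\mathcal O$ is a basis of $C[\mathbf x]/\mathfrak a_\psi=U_\sigma\otimes_GC$. A term $ub$, with $b$ a corner, is congruent to a combination of the smaller terms $ut$ with $t<b$. Induction along $\sigma$ then gives the second condition.

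Conversely, let $\mathfrak a$ be monic with standard set $\mathcal O$. For each border term $b$, write $b\equiv\sum_t a_{t,b}\,t$ modulo $\mathfrak a$. The substitution $c_{t,b}\mapsto a_{t,b}$ kills $L$. It also kills $I$, because it turns $A_k$ into the matrix of multiplication by $x_k$ on the commutative ring $C[\mathbf x]/\mathfrak a$. It therefore defines a map $\psi\colon G=B\to C$ with $\mathfrak a_\psi\subseteq\mathfrak a$. Both quotients have basis $\mathcal O$, so $\mathfrak a_\psi=\mathfrak a$.

Finally, $\psi$ is unique, since $\mathfrak a$ determines the $a_{t,b}$ and hence the values of $\psi$ on $S_c$. $\qquad\blacksquare$

## References

[Ba] D. Bayer, *The division algorithm and the Hilbert scheme*, Ph.D. thesis, Harvard University, 1982.

[BC] C. Bertone and F. Cioffi, *The close relation between border and Pommaret marked bases*, arXiv:2003.14218.

[GLS] T. S. Gustavsen, D. Laksov and R. M. Skjelnes, *An elementary, explicit, proof of the existence of Hilbert schemes of points*, J. Pure Appl. Algebra 210 (2007), 705–720.

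[Hu] M. Huibregtse, *An elementary construction of the multigraded Hilbert scheme of points*, Pacific J. Math. 223 (2006), 269–315.

[KR] M. Kreuzer and L. Robbiano, *Deformations of border bases*, Collect. Math. 59 (2008), 275–297; arXiv:0710.2641.

[L] M. Lederer, *Gröbner strata in the Hilbert scheme of points*, J. Commut. Algebra 3 (2011), 349–404; arXiv:0907.0302.

[LR] P. Lella and M. Roggero, *On the functoriality of marked families*, J. Commut. Algebra 8 (2016), 367–410; arXiv:1307.7657.

[M] B. Mourrain, *A new criterion for normal form algorithms*, AAECC-13, Lecture Notes in Computer Science 1719 (1999), 430–443.

[R] L. Robbiano, *On border basis and Gröbner basis schemes*, Collect. Math. 60 (2009), 11–25; arXiv:0802.2793.

[R2] L. Robbiano, *Border bases and border basis schemes*, arXiv:2607.18948 (2026).

[RT] M. Roggero and L. Terracini, *Ideals with an assigned initial ideal*, arXiv:0807.3877.
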